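\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}

\newcommand{\bw}{\mathbf{w}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}

\begin{document}

\title{A Short Proof of the Gaussian Coding Theorem\\
with Side Information and Feedback or Feedforward}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Merhav and Weissman showed that scalar modulation or quantization and
linear processing, with no binning, attain the capacity of Costa's channel
with feedback and the Gaussian Wyner--Ziv function with feedforward. We give
a short, self-contained proof of both results from one vector of weights
whose tail energies form a geometric sequence. On the channel, the
transmitter cancels each past noise sample exactly, so that the receiver
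obtains the message point plus an exponentially small multiple of the last
noise sample. Each cancellation costs exactly one symbol's share of the
energy. For the source, the distortion is determined by the ratio of two
consecutive tail energies. There is no induction and no estimation
recursion to solve, and no earlier coding theorem is invoked.
\end{abstract}
{\bf Index Terms:} Dirty paper, Wyner--Ziv coding, feedback, feedforward,
zero forcing.

\section{Introduction}

With feedback, the capacity of the Gaussian channel is attained by the
elementary schemes of Schalkwijk and Kailath \cite{SK,Sch}. Pradhan
\cite{Pra} found a counterpart for the Gaussian source with feedforward,
where the decoder learns each source symbol after reproducing it. Merhav and
Weissman \cite{MW} extended both constructions to the side-information
problems of Costa \cite{Costa} and of Wyner and Ziv \cite{WZ}. This pair of
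Gaussian results is the main theorem of \cite{MW}, and our purpose is to
prove it more simply. The finite-alphabet material in \cite{MW} is separate
and is not treated here.

Logarithms are to base 2, and $Q$ is the standard Gaussian tail function. We
write $\|U\|=(EU^2)^{1/2}$ for a random variable, and $\ip{\cdot}{\cdot}$
and $|\cdot|$ for the Euclidean inner product and norm. A nonnegative
sequence is \emph{sub-exponential} if it is $O(2^{\varepsilon n})$ for every
$\varepsilon>0$. We begin with the two models and, for completeness, their
textbook converses.

In the channel problem, $Y_i=X_i+S_i+Z_i$, where $\{Z_i\}$ is i.i.d.\
$\calN(0,\sigma^2)$. The uniformly distributed message $W$, the interference
$S^n$ and the noise $Z^n$ are independent. The input $X_i$ is a function of
$(W,S^n,Y^{i-1})$, and the receiver sees only $Y^n$. For $P>0$, put
$C=\frac12\log(1+P/\sigma^2)$.

\begin{observation}
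Codes whose average power tends to $P$ cannot be reliable at a rate above
$C$.
\end{observation}
\emph{Proof:} As $Z_i$ is independent of $(W,S^n,Y^{i-1})$,
\[
I(W;Y^n|S^n)\le\sum_{i=1}^n[h(X_i+Z_i)-h(Z_i)]
\le\frac n2\log\Big(1+\frac{E|X^n|^2}{n\sigma^2}\Big).
\]
Now apply Fano's inequality. Q.E.D.

\medskip
In the source problem, $X_i=Y_i+N_i$, where $\{N_i\}$ is i.i.d.\
$\calN(0,\sigma^2)$ and independent of the side information $\{Y_i\}$. The
encoder maps $X^n$ to an index $J$ with at most $2^{nR}$ values. The
reproduction $\hat X_i$ is a function of $(J,Y^n,X^{i-1})$, and the
distortion is $D_n=\frac1n\sum_i\|X_i-\hat X_i\|^2$.

\begin{observation}
Every such code has $D_n\ge\sigma^22^{-2R}$.
\end{observation}
\emph{Proof:} As $\hat X_i-Y_i$ is a function of $(J,Y^n,N^{i-1})$,
\[
nR\ge I(J;N^n|Y^n)\ge\sum_{i=1}^n[h(N_i)-h(X_i-\hat X_i)]
\ge\frac n2\log\frac{\sigma^2}{D_n}.\qquad\mbox{Q.E.D.}
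\]

The theorem says that very simple codes reach these limits.

\begin{theorem}[Merhav and Weissman \cite{MW}]\label{main}
The following codes exist. They use no binning, take $O(n)$ arithmetic
operations, and look ahead at the interference or side information only
through a single number.
\begin{itemize}
\item[(a)] Suppose $\|S_i\|\le\sigma_S<\infty$ for all $i$, the law of
$\{S_i\}$ being otherwise arbitrary. For all $n$ and $M$ there is a linear
feedback code for $M$ equally spaced message points, with average power
$P+O(1/n)$ uniformly in $M$, whose decision for every noise realization is
the same as when $S^n=0$. Its error probability is that of Schalkwijk's
interference-free scheme,
\begin{equation}\label{pe}
P_e=2\Big(1-\frac1M\Big)Q\Big(\frac{2^{nC}}{2\sigma M}\Big).
\end{equation}
In particular, $P_e\le\exp\{-2^{2n(C-R)}/(8\sigma^2)\}$ if $M\le2^{nR}$.

\item[(b)] Let $2^{-R}<a<1$, and suppose $a^n\|Y_n\|$ is sub-exponential,
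the law of $\{Y_i\}$ being otherwise arbitrary. There are feedforward codes
of rate $R$, whose encoder applies a uniform scalar quantizer to one linear
combination of the source symbols, with $D_n\to a^2\sigma^2$. Thus the
distortion approaches $\sigma^22^{-2R}$ as $a\downarrow2^{-R}$.
\end{itemize}
\end{theorem}

In \cite{MW}, $a$ is written as $2^{-(R-2\varepsilon)}$, and the growth
condition is imposed on the mean and variance of
$aY_1+\sqrt{1-a^2}\sum_{k=2}^na^kY_k$. Subtracting consecutive sums shows
that this implies the condition in (b).

The earlier proofs of (a) that we know all follow a running estimate of the
message through a recursion. The proof in \cite{MW} splits the estimation
error, by induction, into two recursively defined sequences, and takes the
variance of one of them from \cite{Sch}. Liu and Elia \cite{LE} work with a
Kalman filter and an equivalent control loop. The recent treatment of Xia et
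al.\ \cite{Xia} uses successive minimum mean-square error estimates of the
first noise sample, a form of the Schalkwijk--Kailath scheme explained in
\cite{GN}. For (b), the proof in \cite{MW} quotes Pradhan's distortion
identity for a recursive decoder, and adds a robustness claim for that
decoder.

We keep two ideas from this work: pre-subtracting the interference as one
number \cite{MW,LE}, and quantizing one weighted sum of the source, from
which the decoder subtracts the side information \cite{Pra,MW}. We describe
a linear feedback code by vectors, as Butman \cite{But} did. Cancelling a
noise sample along the tail of the receiver's weight vector is also known.
Chance and Love \cite[Lemma 1]{CL} show that this direction is optimal, and
our rule is the case of theirs with noiseless feedback and zero Lagrange
multiplier. They use a zero multiplier to prove an upper bound, whereas
their code cancels only part of each sample. Gastpar et al.\ \cite{GLSW}
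cancel each sample in full in the next channel use, which falls short of
capacity.

What we add is a choice of weights for which \emph{full} cancellation costs
exactly $P$ per sample. The receiver's error is then known by construction,
and the power is a sum of equal terms plus a bounded one. The same weights
give the source distortion in one line. Section 2 defines the weights and
then proves (a) and (b). The proofs do not depend on the comments that
follow them.

\section{Zero-Forcing Variations on the Schalkwijk--Kailath Schemes}

Given $0<a<1$, set $t_{n+1}=0$ and, for $1\le i\le n$,
\[
t_i=a^{2(i-1)},\qquad w_i=\sqrt{t_i-t_{i+1}},\qquad
\bv_i=\frac1{t_i}(0,\ldots,0,w_i,\ldots,w_n).
\]
Let $\bw=(w_1,\ldots,w_n)$. Since $w_i^2+\cdots+w_n^2=t_i$, we have
$|\bw|=1$, $w_i\le a^{i-1}$, and
\begin{equation}\label{tails}
\ip{\bw}{\bv_i}=1,\qquad|\bv_i|^2=1/t_i.
\end{equation}

\subsection{A Scheme for Costa's Channel with Feedback}

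\noindent\underline{Initialization:} Take $a=2^{-C}$, so that
$\sigma^2(a^{-2}-1)=P$. Represent the message $m\in\{0,\ldots,M-1\}$ by
$\theta=\frac12-(m+\frac12)/M$, and put $B=\theta/a-\ip{\bw}{S^n}$.

\medskip
\noindent\underline{Transmission:} Send
\begin{equation}\label{enc}
X^n=B\,\bv_1-\sum_{j=1}^{n-1}w_jZ_j\,\bv_{j+1}.
\end{equation}
In coordinates, $X_i=w_i\big(B-\sum_{j<i}w_jZ_j/t_{j+1}\big)$. This is a
running sum over past noise samples, which the feedback reveals as
$Z_j=Y_j-X_j-S_j$.

\medskip
\noindent\underline{Decoding:} Choose the message point nearest to
$\hat\theta=a\ip{\bw}{Y^n}$.

\medskip
\noindent\underline{Analysis:} By the first identity in (\ref{tails}),
$\ip{\bw}{X^n}=\theta/a-\ip{\bw}{S^n}-\sum_{j<n}w_jZ_j$. Adding
$\ip{\bw}{S^n+Z^n}$ and multiplying by $a$ gives
\[
\hat\theta=\theta+a^nZ_n .
\]
The interference has disappeared. As $a^n=2^{-nC}$ and the message points
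are $1/M$ apart, this proves (\ref{pe}), and the doubly exponential bound
follows from $2Q(x)\le e^{-x^2/2}$.

The random variables $B,Z_1,\ldots,Z_{n-1}$ are orthogonal, so the second
identity in (\ref{tails}) gives
\[
E|X^n|^2=\|B\|^2+\sigma^2\sum_{j=1}^{n-1}\frac{t_j-t_{j+1}}{t_{j+1}}
=\|B\|^2+(n-1)P.
\]
Finally, $\|B\|\le1/(2a)+\sigma_S/(1-a)$ by the triangle inequality. This
proves Theorem \ref{main}(a). Q.E.D.

\medskip
\noindent Comments:
\begin{enumerate}
\item As in \cite{MW}, the average power tends to $P$. To keep it below $P$
for all large $n$ at a rate $R<C$, design the code for a slightly smaller
power.

\item Our code differs from that of \cite{MW}, but the same accounting
applies to theirs. Take the infinite sequence of weights $u_1=a$ and
$u_i=\sqrt{1-a^2}\,a^i$ for $i\ge2$, so that $\sum_{i>j}u_i^2=a^{2j+2}$ for
$j\ge1$. Up to a relabeling of the message axis, their receiver forms
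$\sum_{i\le n}u_iY_i$, and their inputs are
\[
X_1=\frac1a\Big(\theta-\sum_{i\le n}u_iS_i\Big),\qquad
X_i=-u_i\sum_{j<i}\frac{u_jZ_j}{a^{2j+2}}\quad(i\ge2).
\]
Here each cancellation is spread over an infinite tail and is cut off at
time $n$. The fraction $a^{2(n-j)}$ of $u_jZ_j$ survives, and the receiver
obtains $\theta+\sum_{j\le n}a^{2(n-j)}u_jZ_j$ whatever $S^n$ is. For
$S^n=0$ this is Schalkwijk's code, so the two agree in their decisions for
every noise realization. The telescoping sum
$\sum_{j\le k}u_j^2a^{-4j}=a^{-2k}$ gives the error variance
$\sigma^2a^{2n}$, and $EX_i^2=P$ for $i\ge2$.

\item One modulo operation, as in Tomlinson precoding \cite{Tom}, removes
the moment condition on $\{S_i\}$. Reduce both $aB$ and $\hat\theta$ modulo
1 into $[-\frac12,\frac12)$. Then $|B|\le1/(2a)$, and the decision is still
correct whenever $|a^nZ_n|<1/(2M)$.
\end{enumerate}

\subsection{A Scheme for the Wyner--Ziv Source with Feedforward}

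Take $a$ as in Theorem \ref{main}(b). Put $M=\lfloor2^{nR}\rfloor$,
$\delta=a^n/n$ and $A=(M-2)\delta/2$, with $n$ large enough that $M\ge3$.
Since $2^Ra>1$, the number $A$ grows exponentially with $n$. Divide the real
line into $M$ cells: $M-2$ intervals of length $\delta$ that tile $[-A,A)$,
and two half-lines.

\begin{itemize}
\item Encoder: Send the index of the cell containing $T=\ip{\bw}{X^n}$.
\item Decoder: If the cell is a half-line, output $\hat X^n=Y^n$. Otherwise,
let $\hat T$ be its midpoint and output
\begin{equation}\label{dec}
\hat X_i=Y_i+\frac{w_i}{t_i}
\Big(\hat T-\ip{\bw}{Y^n}-\sum_{j<i}w_jN_j\Big).
\end{equation}
This is again a running sum, and the feedforward reveals $N_j=X_j-Y_j$ for
$j<i$.
\end{itemize}

\begin{claim}
This code has $D_n\to a^2\sigma^2$, as asserted in Theorem \ref{main}(b).
\end{claim}
\emph{Proof:} With $T$ in place of $\hat T$, the term added to $Y_i$ in
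(\ref{dec}) would be $G_i=w_i\ip{\bv_i}{N^n}$. By (\ref{tails}) and the
definition of $\bv_i$, we have $EG_i^2=EN_iG_i=\sigma^2w_i^2/t_i$. Therefore
\begin{equation}\label{ideal}
\|N_i-G_i\|^2=\sigma^2\Big(1-\frac{w_i^2}{t_i}\Big)
=\sigma^2\,\frac{t_{i+1}}{t_i},
\end{equation}
which is $a^2\sigma^2$ for $i<n$ and zero for $i=n$. The actual error is
$X_i-\hat X_i=N_i-G_i-F_i$, where $F_i=\hat X_i-Y_i-G_i$. It thus suffices
to show that $\max_i\|F_i\|\to0$.

Let $\calO$ be the event that $T$ falls in a half-line. Outside $\calO$, we
have $|F_i|\le\delta w_i/t_i\le\delta a^{-(i-1)}\le1/n$. On $\calO$, we have
$F_i=-G_i$, and $G_i$ is a centered Gaussian variable of variance at most
$\sigma^2$. By the Cauchy--Schwarz and Markov inequalities,
\[
\|F_i\|\le\frac1n+\big(EG_i^4\,\Pr\{\calO\}\big)^{1/4}
\le\frac1n+\sigma\Big(\frac{3\|T\|^2}{A^2}\Big)^{1/4}.
\]
The right side tends to zero, because
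$\|T\|\le\sigma+\sum_{j\le n}a^{j-1}\|Y_j\|$ is sub-exponential while $A$
grows exponentially. Q.E.D.

\medskip
\noindent Comments:
\begin{enumerate}
\item The encoder is the same with or without side information. Taking
$Y^n=0$ recovers Pradhan's result, just as taking $S^n=0$ in Section 2.1
recovers Schalkwijk's.

\item The argument in \cite{MW} treats quantizer overload only by noting
that it is improbable. A linear decoder, however, amplifies an overload
error by a factor of order $a^{-n}$. Falling back on $Y^n$ is what controls
the \emph{expected} distortion under a second-moment assumption alone.

\item The growth condition on $\{Y_i\}$ can be dropped if one allows a
modulo operation, which is the scalar case of nested-lattice binning
\cite{ZSE}. Send $k=\lfloor T/\delta\rfloor$ modulo $M$, and always use
(\ref{dec}), with $\hat T$ a point of $\delta(k+M\mathbb Z)$ nearest to
$\ip{\bw}{Y^n}$. Let $V=\ip{\bw}{N^n}\sim\calN(0,\sigma^2)$. The point
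$\delta k$ is within $|V|+\delta$ of $\ip{\bw}{Y^n}$. Hence
$\hat T=\delta k$ if $|V|<A$, and $|\hat T-T|\le2|V|+\delta$ always. It
follows that
\[
\|F_i\|\le1/n+2a^{-n}\big\|V\,1\{|V|\ge A\}\big\|.
\]
The last norm decays doubly exponentially, so $D_n\to a^2\sigma^2$ for every
law of $\{Y_i\}$.

\item The duality between the two schemes is a transposition. Let
$\mathbf e_i$ be the $i$th unit vector, and put
$\mathbf h_i=\mathbf e_i-w_i\bv_{i+1}$ for $i<n$. By (\ref{enc}), the noise
sample $Z_i$ contributes $Z_i\mathbf h_i$ to the channel output. The error
in (\ref{ideal}) is $N_i-G_i=a^2\ip{\mathbf h_i}{N^n}$. The single identity
$|\mathbf h_i|^2=a^{-2}$ thus accounts for both the power
$\sigma^2(a^{-2}-1)$ and the distortion $a^2\sigma^2$.
\end{enumerate}

\end{document}
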